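\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Perfect modifications of stochastic flows of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every stochastic flow of kernels with Feller $n$-point motions in a locally compact separable metric space has a jointly measurable modification that satisfies the evolutionary property for all times, all starting points and all outcomes. This answers, for Feller flows, a question of Schertzer, Sun and Swart. The modification is a perfect cocycle and is the transition function of a c\`adl\`ag process in a random environment. In particular, every Feller stochastic flow of mappings is generated by a measurable random dynamical system. An example shows that right continuity at the initial time, which holds almost surely for each starting point, cannot be required for all starting points at once.
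\end{abstract}

\maketitle

\section{Introduction}

A stochastic flow of kernels $(K_{s,t}:-\infty<s\le t<\infty)$ describes random transport of mass in a locally compact separable metric space $M$. Y.~Le Jan and O.~Raimond \cite{LJR1,LJR2} introduced such flows to solve stochastic differential equations that have no strong solutions, and showed that they correspond to consistent sequences of Feller transition functions. One would like to regard $K(\omega)$ as the transition function of a Markov process in the environment $\omega$. This requires the identity
\begin{equation}\label{eq:flow}
K_{r,t}(\omega,x)=\int_M K_{r,s}(\omega,x,dy)K_{s,t}(\omega,y)
\end{equation}
for all $r\le s\le t$ and all $x$. The general theory gives \eqref{eq:flow} only outside a null set that depends on $(r,s,t,x)$.

The difficulty is already visible for the coalescing flow of the Tanaka equation $dX_t=\operatorname{sign}(X_t)dB_t$ \cite{LJR3}. Let $s$ be a time of local minimum of $B$. Trajectories that have arrived at $0$ at time $s$ leave it with a common random sign, while trajectories started at $(s,x)$ have two different limits as $x\to0\pm$. The value of the flow at $(s,0)$ is thus dictated by the incoming trajectories, and an arbitrary choice of a limit point destroys \eqref{eq:flow}. For a general flow there is no description of such exceptional points.

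The best general result known to us is due to G.~Riabov \cite[Th.~2.1, 2.2]{R25}. He found one idempotent measurable presentation $\fp$ of the laws of all $K_{s,t}$, and constructed a $\fp$-invariant flow that is jointly measurable in $(s,t,\omega,x)$. For this flow \eqref{eq:flow} holds almost surely for each $(r,s,t,x)$. Earlier, R.~Darling \cite{Darling} constructed flows of mappings that compose without exceptions but are not measurable.

Versions that are both measurable and free of exceptions are known for special classes. Besides spatially continuous flows, these include Howitt--Warren flows \cite{SSS}, certain coalescing flows on $\mathbb R$, which are moreover perfect cocycles \cite{R18}, and flows of mappings with continuous trajectories under conditions on compactness and on bifurcation points, verified in \cite{RR} for several flows on metric graphs. E.~Schertzer, R.~Sun and J.~Swart \cite[Remark after Def.~2.1]{SSS} pointed out that the existence of a version satisfying \eqref{eq:flow} for all times and points is unknown in general, even for flows defined by a consistent Feller family. For flows of mappings the corresponding question, with c\`adl\`ag trajectories, is raised in \cite[\S1]{RR}.

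We show that such a version exists for every Feller flow (Theorem \ref{thm:main}). It is jointly measurable, commutes with time shifts without exceptions, and is a flow of mappings whenever the given flow is one. All its trajectories are c\`adl\`ag after the initial time. At the initial time they are right continuous almost surely for each starting point, and this cannot be improved (Theorem \ref{thm:example}).

Section \ref{sec:def} contains the definitions, the quoted results and the statements. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} in three stages. For one initial distribution, time reversal gives a function of time and position that predicts the future of a particle at all times. A minimax argument then produces one such function for all starting points. Finally, averaging over the starting time removes the remaining exceptional sets. Theorem \ref{thm:example} is proved in Section \ref{sec:example}.

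The first stage adapts the idea of K.~L.~Chung and J.~B.~Walsh \cite{CW} that a reversed strong Markov process is Markov at predictable times. The use of convexity and compactness to treat whole families of measures is familiar from the theory of orthogonal kernels \cite{MPW}. The last stage follows the method of essential limits used in perfection theorems \cite{Walsh,AS}.

\section{Definitions, Preliminaries and Main Results}\label{sec:def}

Let $\hat M$ be the one-point compactification of $M$, with a metric $\hat\rho$. Fix compact sets $L_j$ with $L_j\subset\operatorname{int}L_{j+1}$ and $\bigcup_jL_j=M$, and a point $x_0\in L_1$. For a Polish space $S$ we write $\cP(S)$ for the space of Borel probability measures with the weak topology. Integrals are written as $\mu f$ or $\mu[f]$.

Let $W$ be the Skorokhod space of c\`adl\`ag paths $[0,\infty)\to M$, with coordinate process $X$, $\sigma$-fields $\cW_t=\sigma(X_r:r\le t)$ and shifts $\vartheta_tX=X_{t+\cdot}$.

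\subsection{Stochastic flows of kernels}

Let $E$ be the set of measurable mappings $M\to\cP(M)$, with the cylindrical $\sigma$-field. A \emph{measurable presentation} of a law on $E$ is a mapping $\fp:E\to E$ such that $(K,x)\mapsto\fp(K)(x)$ is measurable and $\fp(K)(x)=K(x)$ a.s. for each $x$.

\begin{dfn}[{\cite{LJR1,LJR2}, \cite[Def.~2.4]{R25}}]\label{def:flow}
Random elements $K_{s,t}$, $s\le t$, of $E$ on a probability space $(\Omega',\cA',\sP')$ form a \emph{stochastic flow of kernels} if:
\begin{enumerate}
\item the law of $K_{s,t}$ depends only on $t-s$ and has a measurable presentation $\fp_{t-s}$;
\item $K_{r,t}(x)=K_{r,s}\fp_{t-s}(K_{s,t})(x)$ a.s. for each $r\le s\le t$ and $x$;
\item $K_{t_1,t_2},\dots,K_{t_{n-1},t_n}$ are independent for $t_1\le\dots\le t_n$;
\item for $f\in C_0(M)$, $K_{0,t}f(x)\to f(x)$ in probability as $t\to0$, uniformly in $x$, and $K_{0,0}(x)=\delta_x$ a.s.;
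\item for $f\in C_0(M)$ and $t\ge0$, the mapping $x\mapsto K_{0,t}f(x)$ is continuous in probability and tends to $0$ in probability at infinity.
\end{enumerate}
\end{dfn}

The $n$-point transition functions $\sP^{(n)}_t(x)=\sE'\bigotimes_{i=1}^nK_{0,t}(x_i)$ are Feller, and every consistent sequence of Feller transition functions arises in this way \cite{LJR1,LJR2}. One presentation $\fp$ serves for all $K_{s,t}$ \cite[Th.~2.1]{R25}, and we fix it. A \emph{modification} of $K$ is a family $K'$ of random elements of $E$ with $K'_{s,t}(x)=K_{s,t}(x)$ a.s. for each $s\le t$ and $x$. It has the same law as $K$, so it is again a stochastic flow of kernels.

\subsection{Auxiliary results}

We use the following classical facts.

\smallskip
(F1) \cite[Ch.~IV with its Appendix, and Ch.~VI]{DM}. Let a filtration satisfy the usual conditions. The optional projection of a bounded random variable, viewed as a constant process, is the c\`adl\`ag martingale that it closes. Its predictable projection is the process of left limits of this martingale. If uniformly bounded processes converge outside an evanescent set, so do their projections, to the projection of the limit. A predictable set with countable sections is, up to an evanescent set, a countable union of graphs of predictable times.

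\smallskip
(F2) \cite{Fan}. Let $\mathbb H$ be a convex set and $\mathcal Y$ a compact convex set. If $e:\mathbb H\times\mathcal Y\to\mathbb R$ is convex in the first variable, and affine and upper semicontinuous in the second, then $\inf_{\mathbb H}\max_{\mathcal Y}e=\max_{\mathcal Y}\inf_{\mathbb H}e$.

\smallskip
(F3) \cite{Valadier}. Let $(S,\lambda)$ be a finite measure space and $C$ a compact metrizable space. Let $\mathcal Y(\lambda;C)$ be the set of $\lambda$-classes of measurable mappings $\nu:S\to\cP(C)$. Give it the topology generated by the functionals $\nu\mapsto\int\nu_s[\psi(s,\cdot)]\lambda(ds)$, where $\psi$ is bounded, measurable and continuous in the second variable. Then $\mathcal Y(\lambda;C)$ is compact.

\smallskip
(F4) \cite[15.2, 18.7, 18.10]{Kechris}. In standard Borel spaces, a Borel injection has a Borel image and a Borel inverse. A Borel subset of a product whose sections have positive measure, for a fixed probability measure, contains the graph of a Borel function. A Borel set with countable sections is a countable union of Borel graphs.

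\subsection{Perfect modifications}

\begin{thm}\label{thm:main}
Let $K$ be a stochastic flow of kernels in $M$, defined on $(\Omega',\cA',\sP')$. There exist a Polish space $\Omega$ with a continuous group of transformations $(\theta_v:v\in\mathbb R)$, a random element $\xi:\Omega'\to\Omega$ with a $\theta$-invariant law $\sP$, and Borel mappings
$$
(s,t,\omega,x)\mapsto K^*_{s,t}(\omega,x)\in\cP(M),\qquad(\omega,x)\mapsto\sQ^*_x(\omega)\in\cP(W)
$$
with the following properties.
\begin{enumerate}
\item $K^*(\xi)$ is a modification of $K$. More generally, $K^*_{s,t}(\xi,\zeta)=\fp(K_{s,t})(\zeta)$ a.s. for every random point $\zeta$ of $M$ that is measurable with respect to $\sigma(K_{u,v}:u\le v\le s)$.
\item For all $r\le s\le t$, all $\omega\in\Omega$ and all $x\in M$,
$$
K^*_{s,s}(\omega,x)=\delta_x,\qquad K^*_{r,t}(\omega,x)=\int_MK^*_{r,s}(\omega,x,dy)K^*_{s,t}(\omega,y).
$$
\item $K^*_{s+v,t+v}(\omega,x)=K^*_{s,t}(\theta_v\omega,x)$ for all $s\le t$, $v$, $\omega$, $x$.
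\item For all $s,\omega,x$, the process $(X_t:t>0)$ is Markov under $\sQ^*_x(\theta_s\omega)$, with marginals $K^*_{s,s+t}(\omega,x)$ and transition kernels $K^*_{s+t,s+t'}(\omega)$. In particular, $t\mapsto K^*_{s,t}(\omega,x)$ is always c\`adl\`ag on $(s,\infty)$. For each $(s,x)$ it is $\sP$-a.s. right continuous at $t=s$.
\item If the one-point motion has continuous paths, every $\sQ^*_x(\omega)$ is carried by continuous paths. If $\sP^{(2)}_t((x,x))$ is carried by the diagonal for all $t,x$, every $\sQ^*_x(\omega)$ is a Dirac measure.
\end{enumerate}
\end{thm}

In the last case $K^*_{0,t}(\omega,x)=\delta_{\varphi(t,\omega,x)}$, where $\varphi$ is Borel, $\varphi(0,\omega,x)=x$, and
$$
\varphi(t+s,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x))
$$
without exceptions. So every Feller stochastic flow of mappings is generated by a measurable random dynamical system.

The words ``$\sP$-a.s.'' in statement (4) cannot be removed.

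\begin{thm}\label{thm:example}
There exist a countable compact metric space $M$, a point $x\in M$ and a stochastic flow of Dirac kernels $K$ in $M$ with the following property. Let $K'$ be a modification of $K$ that almost surely satisfies \eqref{eq:flow} for all times and points. Then almost surely there is a dense set of times $s$ for which $K'_{s,t}(x)$ does not converge to $\delta_x$ as $t\downarrow s$.
\end{thm}

\begin{rem}
The flow $\fp(K^*)$ has all the properties listed in \cite[Th.~2.2]{R25}. We do not claim that $K^*$ itself is $\fp$-invariant. In \cite{R25} invariance yields joint measurability, removes $\fp$ from the evolutionary property and allows substitution of points determined by the past. Theorem \ref{thm:main} gives these directly. For the classes treated in \cite{R18,RR}, those papers also obtain continuity of every trajectory at its initial time, which Theorem \ref{thm:main} does not assert.
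\end{rem}

\section{Proof of the Theorem \ref{thm:main}}\label{sec:proof}

We often use the following form of Fubini's theorem and call it \emph{substitution}. Suppose that an $\mathcal S\otimes\cB(M)$-measurable property holds a.s. for each $x$, and that a random measure $\mathcal M$ is independent of the $\sigma$-field $\mathcal S$. Then a.s. the property holds for $\mathcal M$-a.e. $x$.

\subsection{Probability space $(\Omega,\cA,\sP)$}\label{sub:space}

Replace $K$ by $\fp(K)$. Then $K_{s,t}(x)$ is $\sigma(K_{s,t})\otimes\cB(M)$-measurable, and \eqref{eq:flow} holds a.s. for each $(r,s,t,x)$.

Let $\mathbb B$ be the set of signed measures on $M$ with total variation $\|\lambda\|\le1$. With the weak$^*$ topology of $C_0(M)^*$ it is compact and metrizable. For $f\in C_0(M)$,
\begin{equation}\label{eq:L2}
\sE'(\lambda K_{s,t}f)^2=\lambda^{\otimes2}\big[\sP^{(2)}_{t-s}f^{\otimes2}\big].
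\end{equation}
This tends to $0$ as $\lambda\to0$ in $\mathbb B$, locally uniformly in $t-s$. Apply this to $2\lambda=\delta_x-\delta_{x'}$ and, conditionally, to $2\lambda=K_{r,s}(x)-\delta_x$. Together with conditions (2)--(4) of Definition \ref{def:flow}, it shows that $(s,t,x)\mapsto K_{s,t}(x)$ is continuous in probability.

Let $\Omega$ be the space of Lebesgue classes of measurable functions from $\{(s,t):s<t\}$ to $[0,1]^{\mathbb N^2}$, with local convergence in measure. It is Polish, and $\theta_v\omega(s,t)=\omega(s+v,t+v)$ is a continuous group. Let $\cA$ be its Borel $\sigma$-field. For $-\infty\le s\le t\le\infty$ let $\cA_{s,t}$ be generated by the restriction of $\omega$ to $\{(u,v):s<u<v<t\}$. Put $\cA_+=\cA_{0,\infty}$.

Fix dense sequences $(z_j)$ in $M$ and $(f_i)$ in $\{f\in C_0(M):0\le f\le1\}$. A measurable version of the field $(s,t)\mapsto(K_{s,t}f_i(z_j))_{i,j}$ defines a random element $\xi$ of $\Omega$. Let $\sP$ be its law. The finite-dimensional distributions of $K$ are invariant under time shifts, so the law of $(\theta_v\xi,K_{s+v,t+v}(x))$ does not depend on $v$. In particular, $\sP$ is $\theta$-invariant.

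Values of the field are limits in probability of its averages over small squares. Hence $\xi^{-1}\cA_{s,t}=\sigma(K_{u,v}:s\le u\le v\le t)$ up to null sets. It follows that $\cA_{-\infty,t}$ and $\cA_{t,\infty}$ are independent, and that $\cA_+=\cA_{0,t}\vee\cA_{t,\infty}$ up to null sets for $t\ge0$.

By continuity in probability in $x$, for each $t\geq 0$ there is an $\cA_{0,t}\otimes\cB(M)$-measurable mapping $\bar K_t$ with $\bar K_t(\xi,x)=K_{0,t}(x)$ a.s. for each $x$. We take $\bar K_0(\omega,x)=\delta_x$. Then $\bar K_{t-s}(\theta_s\xi,x)=K_{s,t}(x)$ a.s. From now on we work on $\Omega$ and write $K_{s,t}(\omega,x)=\bar K_{t-s}(\theta_s\omega,x)$. By substitution, \eqref{eq:flow} still holds a.s. for each $(r,s,t,x)$.

\subsection{Probability measures $\sQ_x$}

\begin{lem}\label{lem:Q}
There is an $\cA_+\otimes\cB(M)$-measurable mapping $(\omega,x)\mapsto\sQ_x(\omega)\in\cP(W)$ with $\sQ_x(X_0=x)=1$ such that, for each $x$ and $0\le t_1<\dots<t_p$, a.s. the law of $(X_{t_1},\dots,X_{t_p})$ under $\sQ_x$ is
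\begin{equation}\label{eq:fdd}
K_{0,t_1}(x,dy_1)K_{t_1,t_2}(y_1,dy_2)\cdots K_{t_{p-1},t_p}(y_{p-1},dy_p).
\end{equation}
\end{lem}

\begin{proof}
Fix $x$. By substitution, the measures \eqref{eq:fdd} with rational times are a.s. consistent, so they define a measure on $M^{\mathbb Q_+}$. Its $\sP$-average is the law of the Feller one-point motion. That law is carried by the Borel set of restrictions of c\`adl\`ag paths. So the random measure is a.s. carried by this set and defines $\sQ_x$. On the measurable set of $(\omega,x)$ where the construction fails, let $\sQ_x(\omega)$ be the Dirac measure at the constant path $x$.

Adding finitely many real times to $\mathbb Q_+$ gives a.s. a law on $W$ with the same rational marginals, that is, the same law.
\end{proof}

Say that $\sR\in\cP(W)$ is \emph{$\omega$-Markov at $t$} if
$$
\sR(\vartheta_tX\in\cdot\mid\cW_t)=\sQ_{X_t}(\theta_t\omega)\qquad\sR\text{-a.s.}
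$$
Formula \eqref{eq:fdd} and substitution give two properties.

\smallskip
(Q1) For each $x$ and $t$, a.s. $\sQ_x(\omega)$ is $\omega$-Markov at $t$. Its restriction to $\cW_t$ is $\cA_{0,t}$-measurable up to null sets.

\smallskip
(Q2) If $\Psi=\prod_{i=1}^pg_i(X_{t_i})$ with $g_i\in C_0(M)$, then $x\mapsto\sQ_x\Psi$ is continuous in $L^2(\sP)$. Indeed, $\sE[\sQ_x\Psi\,\sQ_{x'}\Psi]=\sP^{(2)}_{t_1}(g_1^{\otimes2}\sP^{(2)}_{t_2-t_1}(g_2^{\otimes2}\cdots))(x,x')$ is continuous.

\smallskip
We also need particles born at a random time. Let $\beta\in\cP([0,\infty))$, and let $(s,\omega)\mapsto\nu_s(\omega)\in\cP(M)$ be $\cB([0,\infty))\otimes\cA_+$-measurable. Assume that $\nu$ is \emph{adapted}: for $\beta$-a.e. $s$, the measure $\nu_s$ is $\cA_{0,s}$-measurable up to null sets. Add an isolated point $\partial$ to $M$. Given $\omega$, choose $(s,x)$ with the law $\beta(ds)\nu_s(\omega,dx)$, and then $X$ with the law $\sQ_x(\theta_s\omega)$. Put
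$$
Y_t=\partial\quad(t<s),\qquad Y_t=X_{t-s}\quad(t\ge s).
$$
Let $\sQ^\omega$ be the law of $Y$, and let $\bar\sP(d\omega,dY)=\sP(d\omega)\sQ^\omega(dY)$. The choice $\beta=\delta_0$, $\nu_0=\delta_x$ gives $\sQ^\omega=\sQ_x(\omega)$. Let $(\cF_t)$, $(\cG_t)$, $(\cH_t)$ be the usual augmentations of
$$
\cA_{0,t},\qquad\cG^0_t=\cA_{0,t}\vee\sigma(Y_r:r\le t),\qquad\cH^0_t=\cA_+\vee\sigma(Y_r:r\le t).
$$

\begin{lem}\label{lem:strong}
Let $\tau$ be a bounded $(\cG_t)$-stopping time.
\begin{enumerate}
\item As a random element of $(\Omega,\cA_+)$, $\theta_\tau\omega$ has the law $\sP$ and is independent of $\cG_\tau$.
\item On $\{Y_\tau\in M\}$, the conditional law of $\vartheta_\tau Y$ given $\cH_\tau$ is $\sQ_{Y_\tau}(\theta_\tau\omega)$.
\item Bounded c\`adl\`ag $(\cF_t)$-martingales are $(\cG_t)$-martingales.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:fdd} and substitution, the law of $(Y_r:r\le t)$ under $\sQ^\omega$ is $\cA_{0,t}$-measurable up to null sets. So $\bar\sE[H|\cG^0_t]=\sE[H|\cA_{0,t}]$ for bounded $\cA_+$-measurable $H$. This gives (3). It also gives (1) for a constant time $t$ and the $\sigma$-field $\cG^0_t$. Likewise (Q1) gives (2) for a constant time and $\cH^0_t$.

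Let $\tau_n=2^{-n}(\lfloor2^n\tau\rfloor+1)$. On $\{\tau_n=q\}$, events of $\cG_\tau$ and $\cH_\tau$ belong, up to null sets, to $\cG^0_q$ and $\cH^0_q$ respectively. Hence $\theta_{\tau_n}\omega$ has the law $\sP$ on $\cA_+$ and is independent of $\cG_\tau\vee\sigma(Y_{\tau_n})$. Continuity of $\theta$ and of the restriction mapping gives (1).

Take $\Psi$ as in (Q2). Put $v(t,y)=\sQ_y(\theta_t\omega)\Psi$ and $c(r,y,y')=\sE|v(r,y)-v(0,y')|$. On $\{Y_\tau\in M\}$,
$$
\bar\sE[\Psi(\vartheta_{\tau_n}Y)\mid\cH_\tau]=\bar\sE[v(\tau_n,Y_{\tau_n})\mid\cH_\tau].
$$
By independence at $\tau_n$ and at $\tau$, the integral of $|v(\tau_n,Y_{\tau_n})-v(\tau,Y_\tau)|$ over this event is at most
$$
\bar\sE\big[c(0,Y_{\tau_n},Y_\tau)+c(\tau_n-\tau,Y_\tau,Y_\tau);\,Y_\tau\in M\big].
$$
This tends to $0$ by (Q2) and strong continuity of $\theta$ on $L^1(\sP)$. Since $\Psi(\vartheta_{\tau_n}Y)\to\Psi(\vartheta_\tau Y)$, statement (2) follows.
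\end{proof}

\subsection{The random set $D$ and dependence on the starting point}

Choose a sequence of bounded variables dense in $L^2(\cA_+)$, and consider the c\`adl\`ag $(\cF_t)$-martingales that they close. Choose bounded $\cA_+$-measurable $(\cF_t)$-stopping times $\sigma_i$ that exhaust the jumps of these martingales and include all constants from $\mathbb Q_+$. Put
$$
D=D(\omega)=\{\sigma_i(\omega):i\ge1\}.
$$
By Doob's inequality, every square integrable c\`adl\`ag $(\cF_t)$-martingale is a.s. continuous outside $D$.

\begin{lem}\label{lem:D}
For each $x$, almost surely
\begin{equation}\label{eq:D}
\sQ_x(\omega)\text{ is $\omega$-Markov at all }t\in D,\qquad\sQ_x(X_t=X_{t-})=1\text{ for all }t\notin D.
\end{equation}
The set of $(\omega,x)$ satisfying \eqref{eq:D} belongs to $\cA_+\otimes\cB(M)$.
\end{lem}

\begin{proof}
The first property is Lemma \ref{lem:strong}(2) for $\tau=\sigma_i$. Let $\mathsf A$ be the generator of $\sP^{(1)}$. For $f$ in its domain, $g\in C_0(M)$ and $w\in\mathbb Q_+$, the process
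$$
\sQ_x\Big[g(X_w)\Big(f(X_t)-\int_w^t\mathsf Af(X_r)dr\Big)\Big],\qquad t\ge w,
$$
is a c\`adl\`ag $(\cF_t)$-martingale by (Q1). Use countable dense sets of $f$ and $g$. Then a.s., for all $t\notin D$ and rational $w<t$, the pairs $(X_w,X_t)$ and $(X_w,X_{t-})$ have the same law under $\sQ_x$. Letting $w\uparrow t$ gives the second property.

The Markov property at $t$ can be tested on countably many functions of $X_{\cdot\wedge t}$ and $\vartheta_tX$, so it is jointly measurable in $(\omega,\sR,t)$. The Borel set $\{(\sR,t):\sR(X_t\ne X_{t-})>0\}$ has countable sections. Measurability of \eqref{eq:D} now follows from (F4).
\end{proof}

For a finite signed measure $\lambda$ put $\Lambda^\lambda_t=\int\lambda(dx)\sQ_x(X_t\in\cdot)$. For $f\in C_0(M)$ and $b>0$,
\begin{equation}\label{eq:doob}
\sE\sup_{t\le b}|\Lambda^\lambda_tf|\to0\qquad\text{as }\lambda\to0\text{ in }\mathbb B.
\end{equation}
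Indeed, by density we may take $f$ in the domain of $\mathsf A$. Then $\Lambda^\lambda_tf-\int_0^t\Lambda^\lambda_r\mathsf Af\,dr$ is a martingale, and \eqref{eq:doob} follows from Doob's inequality and \eqref{eq:L2}.

\begin{lem}\label{lem:uniform}
Every sequence $x_n\to x$ has a subsequence along which, almost surely,
$$
\sup_{t\le b}\big|(\sQ_{x_n}-\sQ_x)\psi(X_{w_1},\dots,X_{w_p},X_t)\big|\to0
$$
for all $b>0$, $p\ge0$, $w_1,\dots,w_p\in D$ and $\psi\in C(\hat M^{p+1})$.
\end{lem}

\begin{proof}
Let $0=\tau_0\le\tau_1\le\dots\le\tau_p$ be bounded $(\cF_t)$-stopping times. Let $F=\prod_{i=1}^pg_i(X_{\tau_i})$, where $g_i\in C(\hat M)$, and let $f\in C(\hat M)$. We show by induction on $p$ that
$$
\sup_{r\le b}\big|(\sQ_{x_n}-\sQ_x)[Ff(X_{\tau_p+r})]\big|\to0\quad\text{in probability}.
$$
The signed measures $\lambda_n=(\sQ_{x_n}-\sQ_x)[F;X_{\tau_p}\in\cdot]$ are uniformly bounded. They are $\cF_{\tau_p}$-measurable by (Q1) and right continuity. Also $\lambda_ng\to0$ in probability for each $g\in C(\hat M)$. This is clear for $p=0$ and follows from the inductive hypothesis otherwise.

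By Lemma \ref{lem:strong}(2), the expression under the supremum is $|\Lambda^{\lambda_n}_r(\theta_{\tau_p}\omega)f|$. Write $f$ as a constant plus a function from $C_0(M)$. Lemma \ref{lem:strong}(1) and \eqref{eq:doob} complete the induction.

Apply this to the increasing rearrangements of finite families of the $\sigma_i$. A diagonal argument and the Stone--Weierstrass theorem give a subsequence for which the assertion holds a.s. with the supremum restricted to $\max_iw_i\le t\le b$. Fix such an $\omega$ that also satisfies \eqref{eq:D} for $x$.

Suppose that the unrestricted assertion fails along times $t_n\to t$. We may assume that all $t_n<t$ or all $t_n\ge t$. Let $\varepsilon>0$. If $t\in D$ and $t_n\ge t$, put $d=t$. Otherwise $X_{t_n}\to X_{t-}$ $\sQ_x$-a.s., and we take a rational $d<t$ close to $t$. In both cases $d\in D$, and for large $n$ we have $d\le t_n$ and $\sQ_x\hat\rho(X_d,X_{t_n})<\varepsilon$. The restricted assertion gives $\sQ_{x_n}\hat\rho(X_d,X_{t_n})<2\varepsilon$ for large $n$, and also
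$$
(\sQ_{x_n}-\sQ_x)\psi(X_{w_1},\dots,X_{w_p},X_d)\to0.
$$
Since $\psi$ is uniformly continuous and $\varepsilon$ is arbitrary, we obtain a contradiction.
\end{proof}

\subsection{Prediction for one initial distribution}

A \emph{test functional} is a product $\Phi=\prod_{i=1}^pf_{n_i}(X_{u_i})$ with rational $0<u_1<\dots<u_p$. There are countably many of them. Fix one and write $u=u(\Phi)=u_1$. For $0\le t\le u$ put
$$
\Phi_t=\prod_{i=1}^pf_{n_i}(X_{u_i-t}),\qquad k(t,y)=\sQ_y(\theta_t\omega)\Phi_t\in[0,1],\qquad k(t,\partial)=2.
$$
For rational $w\in[0,u]$ put $N_w=k(w,X_w)$, or $N_w=k(w,Y_w)$ when we deal with $Y$. For a.e. $\omega$, after the birth of the particle $N_w$ is the conditional expectation of $\Phi$ given the path up to time $w$. So the one-sided limits $N_{t-}$ and $N_{t+}$ along the rationals a.s. exist for all $t$.

\begin{lem}\label{lem:left}
Let $\mu\in\cP(M)$ and $\sQ_\mu=\int\mu(dx)\sQ_x$. Almost surely, for every $t\in(0,u]$ there is a Borel function $g_t:M\to[0,1]$ such that $N_{t-}=g_t(X_{t-})$ $\sQ_\mu$-a.s.
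\end{lem}

\begin{proof}
For rational $c\geq0$ the set $C=\{\lambda\in\mathbb B:\|\lambda\|\le c\}$ is closed. Put
$$
\phi(\lambda)=\int_0^\infty e^{-r}\,\sE\dist(\Lambda^\lambda_r,C)\,dr.
$$
This function is continuous by \eqref{eq:doob}. It vanishes exactly on $C$, because $\|\Lambda^\lambda_r\|\le\|\lambda\|$ and $\Lambda^\lambda_{0+}=\lambda$.

Let $w$ be rational and let $F$ be $\cW_w$-measurable, $|F|\le1$. Put $\Lambda_t=\sQ_\mu[F;X_t\in\cdot]$ for $t\ge w$. By (Q1), $e^{-t}\phi(\Lambda_t)$ is a nonnegative c\`adl\`ag supermartingale. It stays at $0$ from the first time when it or its left limit is $0$. Taking all rational $c$, we get that a.s.
\begin{equation}\label{eq:TV}
\|\sQ_\mu[F;X_u\in\cdot]\|\le\|\sQ_\mu[F;X_{t-}\in\cdot]\|,\qquad w<t\le u.
\end{equation}
Both sides are homogeneous in $F$ and continuous in $F\in L^1(\sQ_\mu)$. Use rational simple functions over countable algebras that generate the $\cW_w$. Then, outside one null set, \eqref{eq:TV} holds for all $t\in(0,u]$ and all bounded $\cW_{t-}$-measurable $F$.

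Take $F=N_{t-}-\sQ_\mu[N_{t-}|X_{t-}]$. The right-hand side of \eqref{eq:TV} vanishes. As $N_u$ is a function of $X_u$, we get
$$
0=\sQ_\mu[FN_u]=\sQ_\mu[FN_{t-}]=\sQ_\mu[F^2].\qedhere
$$
\end{proof}

In the next statement the exceptional set of paths does not depend on time. This will allow us to treat times that depend on the starting point.

\begin{prp}\label{prp:path}
Let $\sQ^\omega$ be defined by $\beta$ and an adapted $\nu$. For a.e. $\omega$ there is a Borel function $\chi:(0,u)\times M\to[0,1]$ such that, $\sQ^\omega$-a.s.:
\begin{enumerate}
\item $\chi(t,Y_t)\in\{N_{t-},N_{t+}\}$ for all $t\in(0,u)$ with $Y_t\in M$;
\item $\chi(s,Y_s)=k(s,Y_s)$ at the birth time $s$, if $s\in(0,u)$.
\end{enumerate}
\end{prp}

\begin{proof}
\emph{Step 1. Reverse martingales are functions of the position.}
Call a bounded process \emph{local} if it is $\bar\sP$-indistinguishable from $\eta(t,\omega,Y_t)$, where $\eta$ is jointly measurable and $\Omega$ carries the $\sigma$-field $\cA_+$. Bounded limits of local processes are local.

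The $(\cG_t)$-optional projection of a local process is local. Indeed, for $\eta=H(\omega)\psi(t,y)$ it equals $\sE[H|\cF_t]\psi(t,Y_t)$ by Lemma \ref{lem:strong}(3). The general case follows from the monotone class theorem and (F1).

Let $\mathcal C$ be the set of rational simple functions over a countable algebra that generates $\cB(M\cup\{\partial\})$. Fix $g\in\mathcal C$ and $w\in\mathbb Q_+$. For rational $q>w$ put
$$
U_q=\sQ^\omega[g(Y_w)\mid Y_q].
$$
The law of $(Y_w,Y_q)$ is $\cA_{0,q}$-measurable. So we can take $U_q=r_q(\omega,Y_q)$, where $r_q$ is bounded and $\cA_{0,q}\otimes\cB(M\cup\{\partial\})$-measurable. For a.e. $\omega$ the process $Y$ is Markov at rational times under $\sQ^\omega$. Hence $U_q=\sQ^\omega[g(Y_w)\mid Y_v,\,v\ge q]$ is a reverse martingale. Its right limits $U_{t+}$, $t\ge w$, form a c\`adl\`ag $(\cG_t)$-adapted process.

By Lemma \ref{lem:strong}(2), the process $U_q1_{\{t<q,\,Y_t\in M\}}$ has the same optional projection as the local process
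$$
\sQ_{Y_t}(\theta_t\omega)\big[r_q(\omega,X_{q-t})\big]1_{\{t<q,\,Y_t\in M\}}.
$$
So its optional projection is local. Let $q_n(t)$ be the first point of $2^{-n}\mathbb Z$ strictly after $t$. Then the projections of $U_{q_n(t)}1_{\{Y_t\in M\}}$, $t\ge w$, are local. By (F1) they converge to $U_{t+}1_{\{Y_t\in M\}}$, which is its own projection. On $\{Y_t=\partial\}$ we have $U_{t+}=g(\partial)$. Thus $U_{t+}$ is local.

\smallskip
\emph{Step 2. Jumps of reverse martingales.}
Let $J$ consist of the birth time and the jump times of all processes $U_{t+}$, for $g\in\mathcal C$ and $w\in\mathbb Q_+$. This set is a countable union of graphs of $(\cG_t)$-stopping times. After the birth, $N_{t+}$ coincides with the c\`adl\`ag $(\cH_t)$-martingale closed by $\Phi(Y)$, where we set $f_i(\partial)=0$. Optional stopping and Lemma \ref{lem:strong}(2) give, $\bar\sP$-a.s.,
\begin{equation}\label{eq:J}
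N_{t+}=k(t,Y_t)\qquad\text{for all }t\in J\cap(0,u)\text{ with }Y_t\in M.
\end{equation}

\smallskip
\emph{Step 3. Time reversal.}
For a.e. $\omega$ the conclusions of Steps 1 and 2 hold $\sQ^\omega$-a.s. Fix such an $\omega$ and work under $\sQ^\omega$.

Let $V$ be any bounded Borel function of $Y_w$, and put $V_q=\sQ^\omega[V\mid Y_v,\,v\ge q]$. Approximate $V$ in $L^2$ by variables $g(Y_w)$, $g\in\mathcal C$. By Doob's inequality, a subsequence of the corresponding reverse martingales converges uniformly a.s. Hence there is a Borel function $\eta$ such that a.s.
\begin{equation}\label{eq:V}
V_{t+}=\eta(t,Y_t)\ \text{ for all }t>w,\qquad V_{t-}=V_{t+}\ \text{ for all }t>w,\ t\notin J.
\end{equation}

Let time run backwards from $u$ to $0$, with the completed filtration $\bigcap_{r<t}\sigma(Y_v:v\ge r)$. In the rest of the proof, ``optional'' and ``predictable'' refer to this filtration. The optional projection of $V$ is $V_{t-}$, and its predictable projection is $V_{t+}$. The process $N_{t-}$ is optional. The processes $N_{t+}$ and $Y_t$ are predictable, being adapted and left continuous in reversed time.

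Let $w_n(t)$ be the last point of $2^{-n}\mathbb Z$ strictly before $t$. For $j=1,2$ the processes $(N_{w_n(t)})^j$ converge boundedly to $(N_{t-})^j$. Apply \eqref{eq:V} to $V=(N_w)^j$ on each dyadic interval, and pass to the limit by (F1). We obtain Borel functions $\eta_1,\eta_2$ such that $\eta_j(t,Y_t)$ is the predictable projection of $(N_{t-})^j$, and a.s.
\begin{equation}\label{eq:offJ}
\eta_j(t,Y_t)=(N_{t-})^j\qquad\text{for all }t\in(0,u)\setminus J.
\end{equation}

\smallskip
\emph{Step 4. Definition of $\chi$.}
Let $S=\{\eta_2=\eta_1^2,\ 0\le\eta_1\le1\}$. Put $\chi=\eta_1$ on $S$ and $\chi=k$ outside $S$.

Suppose that $Y_t\in M$ and $(t,Y_t)\notin S$. Then $t\in J$ by \eqref{eq:offJ}, since $N_{t-}\in[0,1]$ strictly after the birth. So $\chi(t,Y_t)=N_{t+}$ by \eqref{eq:J}.

It remains to consider the predictable set
$$
\Gamma=\{t\in(0,u):(t,Y_t)\in S,\ \eta_1(t,Y_t)\ne N_{t+}\}.
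$$
By \eqref{eq:offJ} it is contained in $J\cup\{t:N_{t-}\ne N_{t+}\}$, so its sections are countable. By (F1) it is a countable union of graphs of predictable times. At such a time the conditional mean of $N_{t-}$ is $\eta_1(t,Y_t)$, and its conditional variance is $(\eta_2-\eta_1^2)(t,Y_t)=0$. So a.s. $\chi(t,Y_t)=N_{t-}$ on $\Gamma$. This proves (1).

At the birth time $N_{s-}=2$. Therefore (1) gives $\chi(s,Y_s)=N_{s+}$, and (2) follows from \eqref{eq:J}.
\end{proof}

\subsection{Prediction for all starting points}

Keep $\Phi$ fixed. Fix rational numbers $0\le a<b\le u$ and a nonempty compact set $L\subset M$. Let $I=I_{a,b}(\omega,X)$ be the smallest closed interval that contains all $N_w$, $w\in\mathbb Q\cap[a,b]$.

Let $\mathbb H$ be the set of functions $h:\Omega\times[a,b]\times\hat M\to[0,1]$ that are jointly measurable, with the $\sigma$-field $\cA_+$ on $\Omega$, and have the following property: for each $\omega$, the mapping $t\mapsto h(\omega,t,\cdot)$ is a right continuous step function with finitely many steps and values in $C(\hat M)$. The set $\mathbb H$ is convex.

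Let $\mathcal N$ be the set of adapted elements of $\mathcal Y(dt\otimes\sP|_{\cA_+};L)$, where $t\in[a,b]$. Adaptedness is expressed by the equations
$$
\sE\int_a^b\psi(t)\big(H-\sE[H|\cA_{0,t}]\big)\,\nu_tf\,dt=0
$$
for bounded Borel $\psi$, bounded $\cA_+$-measurable $H$ and $f\in C(L)$. So $\mathcal N$ is convex and compact by (F3). Define the random errors
$$
\Delta(h,x)=\sup_{t\in[a,b]}\sQ_x\dist\big(h(t,X_t),I\big),\qquad\Delta'(h,\nu)=\int_a^b\nu_t|h(t,\cdot)-k(t,\cdot)|\,dt.
$$
Both are convex in $h$. The supremum may be taken over rational $t$, so $\Delta$ is jointly measurable in $(\omega,x)$.

\begin{lem}\label{lem:usc}
For $h\in\mathbb H$, the function $x\mapsto\sE\Delta(h,x)$ is upper semicontinuous on $L$, and $\nu\mapsto\sE\Delta'(h,\nu)$ is continuous on $\mathcal N$.
\end{lem}

\begin{proof}
For each $n$ choose finitely many continuous functions $\phi_{n,i}\ge0$ with compact supports of diameter at most $1/n$, whose sum is at most $1$ and equals $1$ on $L_n$. Choose $y_{n,i}$ in the support of $\phi_{n,i}$, and put $k_n(t,y)=\sum_i\phi_{n,i}(y)k(t,y_{n,i})$. Then $k_n(t,\cdot)\in C(\hat M)$. By (Q2), for each $t$ and each compact $C\subset M$,
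\begin{equation}\label{eq:kn}
\sup_{y\in C}\sE|k_n(t,y)-k(t,y)|\to0.
\end{equation}
Both $k(t,\cdot)$ and $k_n(t,\cdot)$ are independent of $\cA_{0,t}$.

With $k_n$ in place of $k$, the functional $\sE\Delta'(h,\nu)$ is continuous in $\nu$. By adaptedness, this replacement changes it by at most $\int_a^b\sup_{y\in L}\sE|k_n-k|(t,y)\,dt$, which tends to $0$. This proves the second assertion.

For a finite nonempty set $B\subset\mathbb Q\cap[a,b]$, define $\Delta_B$ like $\Delta$, with the interval spanned by $N_w$, $w\in B$, in place of $I$. As $B$ increases to $\mathbb Q\cap[a,b]$, these intervals converge to $I$ in the Hausdorff distance. So $\sE\Delta_B(h,x)\downarrow\sE\Delta(h,x)$, and it suffices to show that $\sE\Delta_B(h,\cdot)$ is continuous.

With $k_n$ in place of $k$, this follows from Lemma \ref{lem:uniform} and dominated convergence. The replacement changes $\sE\Delta_B(h,x)$ by at most
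$$
\sum_{w\in B}\int_M\sP^{(1)}_w(x,dy)\,\sE|k_n-k|(w,y).
$$
This tends to $0$ uniformly on $L$, by \eqref{eq:kn} and tightness of $\{\sP^{(1)}_w(x):x\in L\}$.
\end{proof}

\begin{prp}\label{prp:minimax}
For each $\varepsilon>0$ there is $h\in\mathbb H$ with
$$
\sup_{x\in L}\sE\Delta(h,x)+\sup_{\nu\in\mathcal N}\sE\Delta'(h,\nu)\le\varepsilon.
$$
\end{prp}

\begin{proof}
Apply (F2) on $\cP(L)\times\mathcal N$, using Lemma \ref{lem:usc}. It is enough to fix $\mu\in\cP(L)$ and $\nu\in\mathcal N$ and to prove that $\inf_{h\in\mathbb H}\sE\,e(h)=0$, where
$$
e(h)=\int\Delta(h,x)\mu(dx)+\Delta'(h,\nu).
$$
Let $\mathbb H_0\subset\mathbb H$ consist of the functions $g_{\alpha(\omega,t)}(y)$. Here $n\geq1$, $\alpha(\omega,t)=(1_{\{\sigma_i(\omega)\le t\}})_{i\le n}$, and the functions $g_\alpha$, $\alpha\in\{0,1\}^n$, belong to a fixed countable dense subset of $C(\hat M;[0,1])$. The set $\mathbb H_0$ is countable. We prove that
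\begin{equation}\label{eq:inf}
\inf_{h\in\mathbb H_0}e(h)=0\qquad\text{a.s.}
\end{equation}
This suffices. Choosing for a.e. $\omega$ the first element of $\mathbb H_0$ with $e(h)<\delta$, we obtain an element of $\mathbb H$ with mean error at most $\delta$.

Apply Proposition \ref{prp:path} with $\beta$ equal to the average of $\delta_0$ and the uniform law on $[a,b]$, and with $\nu_0$ redefined as $\mu$. Fix $\omega$ for which its conclusion and that of Lemma \ref{lem:left} hold, and for which \eqref{eq:D} holds for $\mu$-a.e. $x$.

Form an ordered set $\mathbb T$ from $[a,b]$ by inserting a new point $d^-$ immediately before each $d\in D\cap(a,b]$. It is compact in the order topology. The countably many sets $\{\tau\in\mathbb T:\tau\ge\sigma_i\}$ are open and closed, and they separate points. So $\mathbb T$ is metrizable, and the elements of $\mathbb H_0$, extended to the points $d^-$ by left limits, are dense in $C(\mathbb T\times\hat M;[0,1])$. Put $X_{d^-}=X_{d-}$. By \eqref{eq:D}, for $\mu$-a.e. $x$ the mapping $\tau\mapsto X_\tau$ is continuous on $\mathbb T$ in $\sQ_x$-probability.

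Define a Borel function $\bar\chi$ on $\mathbb T\times M$. It equals $\chi$ at the points of $(a,b)$, equals $k$ at $a$ and $b$, and equals the function $g_d$ of Lemma \ref{lem:left} at $d^-$. Then $\bar\chi=k$ a.e. with respect to $dt\,\nu_t(dy)$. Also, for $\mu$-a.e. $x$,
\begin{equation}\label{eq:chibar}
\bar\chi(\tau,X_\tau)\in I\quad\text{for all }\tau\in\mathbb T,\qquad\sQ_x\text{-a.s.}
\end{equation}

For $g\in C(\mathbb T\times\hat M;[0,1])$ and $\pi\in\mathcal Y(\mu;\mathbb T)$ put
$$
e(g,\pi)=\int\mu(dx)\int\pi_x(d\tau)\,\sQ_x\dist\big(g(\tau,X_\tau),I\big)+\Delta'(g,\nu).
$$
This is convex in $g$, and affine and continuous in $\pi$. By \eqref{eq:chibar}, it is at most the norm of $g-\bar\chi$ in $L^1$ of the finite measure
$$
\int\mu(dx)\,\pi_x(d\tau)\,\sQ_x(X_\tau\in dy)+dt\,\nu_t(dy)
$$
on $\mathbb T\times\hat M$. Continuous functions are dense in this space, so $\inf_ge(g,\pi)=0$ for every $\pi$. By (F2) and (F3),
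$$
0=\inf_g\max_\pi e(g,\pi)=\inf_g\Big(\int\mu(dx)\max_{\tau\in\mathbb T}\sQ_x\dist\big(g(\tau,X_\tau),I\big)+\Delta'(g,\nu)\Big).
$$
Density of $\mathbb H_0$ gives \eqref{eq:inf}.
\end{proof}

\begin{prp}\label{prp:kappa}
There exist a set $G\in\cA_+\otimes\cB(M)$ and an $\cA_+\otimes\cB((0,\infty))\otimes\cB(M)$-measurable mapping $(\omega,t,y)\mapsto\kappa(\omega,t,y)\in\cP(W)$ with the following properties.
\begin{enumerate}
\item For each $x$, $(\omega,x)\in G$ a.s.
\item For all $(\omega,x)\in G$ and all $t>0$, the conditional law of $\vartheta_tX$ given $\cW_t$ under $\sQ_x(\omega)$ is $\kappa(\omega,t,X_t)$.
\item Let $(\zeta_t)$ be a measurable $M$-valued process on $\Omega$, with $\zeta_t$ measurable with respect to $\cA_{-\infty,t}$. Then a.s. $\kappa(\omega,t,\zeta_t)=\sQ_{\zeta_t}(\theta_t\omega)$ for a.e. $t>0$.
\end{enumerate}
\end{prp}

\begin{proof}
For each $\Phi,a,b,j$ take $h^{\Phi,a,b}_j$ from Proposition \ref{prp:minimax} with $L=L_j$ and $\varepsilon=2^{-j}$. Let $G$ be the set of $(\omega,x)$ for which \eqref{eq:D} holds and
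$$
\sum_j\Delta(h^{\Phi,a,b}_j,x)<\infty\qquad\text{for all }\Phi,a,b.
$$
This set is measurable and satisfies (1).

For $0<t<u(\Phi)$, let $[a_n,b_n)$ be the interval of the form $[i2^{-n}u,(i+1)2^{-n}u)$ that contains $t$. Put
$$
h^\Phi(t,y)=\limsup_{n\to\infty}\,\limsup_{j\to\infty}h^{\Phi,a_n,b_n}_j(t,y).
$$
Let $(\omega,x)\in G$ and $t\in(0,u)\setminus D$. By the definition of $G$, the inner upper limit at $y=X_t$ belongs to $I_{a_n,b_n}$ $\sQ_x$-a.s. As $t$ is irrational, these intervals decrease to the interval with endpoints $N_{t-}$ and $N_{t+}$. So $Z=h^\Phi(t,X_t)-N_{t-}$ satisfies
$$
Z^2\le Z\,(N_{t+}-N_{t-})\qquad\sQ_x\text{-a.s.}
$$
Since $X_t=X_{t-}$ a.s., we have $N_{t-}=\sQ_x[\Phi|\cW_t]=\sQ_x[N_{t+}|\cW_t]$. The variable $Z$ is $\cW_t$-measurable, so the right-hand side has mean zero. Hence $Z=0$, that is,
\begin{equation}\label{eq:hPhi}
h^\Phi(t,X_t)=\sQ_x[\Phi_t(\vartheta_tX)\mid\cW_t]\qquad\sQ_x\text{-a.s.}
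\end{equation}

For each $t$, a law $\sR\in\cP(W)$ is determined by the numbers $\sR\Phi_t$ with $u(\Phi)>t$. If $t\notin D(\omega)$ and there is a law $\sR$ with $\sR\Phi_t=h^\Phi(\omega,t,y)$ for all these $\Phi$, put $\kappa(\omega,t,y)=\sR$. In all other cases put $\kappa(\omega,t,y)=\sQ_y(\theta_t\omega)$. Measurability follows from (F4), applied to the injection $(t,\sR)\mapsto(t,(1_{\{u(\Phi)>t\}}\sR\Phi_t)_\Phi)$. Statement (2) follows from \eqref{eq:hPhi} for $t\notin D$ and from \eqref{eq:D} for $t\in D$.

To prove (3), let $\zeta^j_t=\zeta_t$ if $\zeta_t\in L_j$, and $\zeta^j_t=x_0$ otherwise. Let $\nu^j_t$ be the conditional law of $\zeta^j_t$ given $\cA_+$. The family $\nu^j$ is adapted, because $\cA_+=\cA_{0,t}\vee\cA_{t,\infty}$ and $\cA_{t,\infty}$ is independent of $\cA_{-\infty,t}$. Therefore
$$
\sE\int_a^b|h^{\Phi,a,b}_j-k|(t,\zeta^j_t)\,dt=\sE\Delta'(h^{\Phi,a,b}_j,\nu^j)\le2^{-j}.
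$$
So a.s. $h^\Phi(t,\zeta_t)=\sQ_{\zeta_t}(\theta_t\omega)\Phi_t$ for all $\Phi$ and a.e. $t<u(\Phi)$. This gives (3).
\end{proof}

\subsection{Stochastic flow of kernels $K^*$}

\subsubsection{Admissible laws}
Let $\mathcal R\subset\cP(W)$ be the Borel set of laws that are carried by continuous paths if the first hypothesis of Theorem \ref{thm:main}(5) holds, and are Dirac measures if the second one holds. If neither holds, $\mathcal R=\cP(W)$. This set is stable under shifts and, almost surely, under conditioning.

For each $x$, $\sQ_x\in\mathcal R$ a.s. Indeed, the average of $\sQ_x$ is the law of the one-point motion. Under the second hypothesis $K_{0,w}(x)^{\otimes2}$ is a.s. carried by the diagonal, so all rational marginals of $\sQ_x$ are Dirac measures.

\begin{dfn}
A law $\sR\in\mathcal R$ is \emph{$\omega$-admissible} if for Lebesgue-a.e. $r>0$
\begin{equation}\label{eq:adm}
\sR\text{ is $\omega$-Markov at }r\qquad\text{and}\qquad\sR\{(\theta_r\omega,X_r)\in G\}=1.
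\end{equation}
\end{dfn}

Condition \eqref{eq:adm} is jointly measurable in $(\omega,\sR,r)$. So admissible pairs form a set in $\cA_+\otimes\cB(\cP(W))$. By (Q1), Proposition \ref{prp:kappa}(1), substitution and Fubini's theorem,
\begin{equation}\label{eq:Qadm}
\text{for each }x,\quad\sQ_x(\omega)\text{ is $\omega$-admissible a.s.}
\end{equation}
Define a Borel mapping by
$$
\bar\kappa(\omega,y)=\lim_{n\to\infty}n\int_0^{1/n}\kappa(\theta_{-v}\omega,v,y)\,dv
$$
if the limit exists in $\cP(W)$, and by $\bar\kappa(\omega,y)=\sQ_y(\omega)$ otherwise.

\begin{lem}\label{lem:adm}
Let $\omega\in\Omega$, let $\sR$ be $\omega$-admissible, and let $t>0$.
\begin{enumerate}
\item The conditional law of $\vartheta_tX$ given $\cW_t$ under $\sR$ is $\bar\kappa(\theta_t\omega,X_t)$.
\item This conditional law is $\theta_t\omega$-admissible $\sR$-a.s.
\item The law $\sR\circ\vartheta_t^{-1}$ is $\theta_t\omega$-admissible.
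\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathsf Z$ be a regular conditional law of $\vartheta_tX$ given $\cW_t$. Suppose that \eqref{eq:adm} holds at $r=t-v\in(0,t)$. Condition on $\cW_r$ and apply Proposition \ref{prp:kappa}(2) to the pair $(\theta_r\omega,X_r)\in G$ and the time $v$. This gives
$$
\mathsf Z=\kappa(\theta_{-v}\theta_t\omega,v,X_t)\qquad\sR\text{-a.s.}
$$
By Fubini's theorem, $\sR$-a.s. this equality holds for a.e. $v\in(0,t)$. Statement (1) follows.

Suppose now that \eqref{eq:adm} holds at $t+r$, where $r>0$. For $B\in\cW_r$ and Borel $C\subset W$, conditioning on $\cW_{t+r}$ and then on $\cW_t$ gives
$$
\mathsf Z(B\cap\vartheta_r^{-1}C)=\mathsf Z\big[1_B\,\sQ_{X_r}(\theta_{t+r}\omega)(C)\big],\qquad\mathsf Z\{(\theta_{t+r}\omega,X_r)\in G\}=1
$$
$\sR$-a.s. Countably many $B$ and $C$ suffice. So $\sR$-a.s. the pair $(\theta_t\omega,\mathsf Z)$ satisfies \eqref{eq:adm} at $r$, and Fubini's theorem gives (2). Integrating the same identities with respect to $\sR$ gives (3).
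\end{proof}

\subsubsection{Definition of $K^*$}
Let $\Omega_0$ be the set of $\omega$ such that $\sQ_{x_0}(\theta_v\omega)$ is $\theta_v\omega$-admissible for a.e. $v\in\mathbb R$. This set is Borel and invariant under every $\theta_v$. By \eqref{eq:Qadm}, $\sP(\Omega_0)=1$.

By (F4) there is a Borel function $v:\Omega_0\to(0,1)$ such that $\sQ_{x_0}(\theta_{-v(\omega)}\omega)$ is $\theta_{-v(\omega)}\omega$-admissible. By Lemma \ref{lem:adm}(3), the law
$$
\sR_0(\omega)=\sQ_{x_0}(\theta_{-v(\omega)}\omega)\circ\vartheta_{v(\omega)}^{-1}
$$
is $\omega$-admissible. For $\omega\in\Omega_0$ put
$$
\sQ^*_x(\omega)=\begin{cases}\bar\kappa(\omega,x),&\text{if this law is $\omega$-admissible},\\ \sR_0(\omega),&\text{otherwise}.\end{cases}
$$
For $\omega\notin\Omega_0$ let $\sQ^*_x(\omega)$ be the Dirac measure at the constant path $x$. Finally, put
$$
K^*_{s,s}(\omega,x)=\delta_x,\qquad K^*_{s,t}(\omega,x)=\sQ^*_x(\theta_s\omega)(X_{t-s}\in\cdot),\quad s<t.
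$$
These mappings are Borel. Statements (3) and (5) of Theorem \ref{thm:main} hold by construction.

\subsubsection{Evolutionary property}
We claim that for all $\omega$, $x$ and $t>0$,
\begin{equation}\label{eq:final}
\sQ^*_x(\omega)(\vartheta_tX\in\cdot\mid\cW_t)=\sQ^*_{X_t}(\theta_t\omega)\qquad\sQ^*_x(\omega)\text{-a.s.}
\end{equation}
For $\omega\notin\Omega_0$ this is clear, since $\Omega_0$ is invariant. For $\omega\in\Omega_0$ the law $\sQ^*_x(\omega)$ is $\omega$-admissible. By Lemma \ref{lem:adm}, the left-hand side equals $\bar\kappa(\theta_t\omega,X_t)$ and is a.s. $\theta_t\omega$-admissible. So it equals the right-hand side.

For $r<s<t$, apply \eqref{eq:final} to $\theta_r\omega$ at the time $s-r$, and take the law of $X_{t-r}$. This gives statement (2), the cases $r=s$ and $s=t$ being trivial. Identity \eqref{eq:final} also gives the Markov property in statement (4). The c\`adl\`ag property follows by dominated convergence.

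\subsubsection{Modification property}
Let $\zeta$ be an $\cA_{-\infty,0}$-measurable random point of $M$. Apply Proposition \ref{prp:kappa}(3) to $\zeta_v=\zeta\circ\theta_v$. By invariance of $\sP$ and Fubini's theorem, a.s.
$$
\kappa(\theta_{-v}\omega,v,\zeta(\omega))=\sQ_{\zeta(\omega)}(\omega)\qquad\text{for a.e. }v>0.
$$
So $\bar\kappa(\omega,\zeta)=\sQ_\zeta(\omega)$ a.s. This law is a.s. $\omega$-admissible, by \eqref{eq:Qadm} and substitution. Hence $\sQ^*_\zeta=\sQ_\zeta$ a.s.

For constant $\zeta=x$ we get $\sQ^*_x(X_0=x)=1$ a.s., which completes statement (4). By Lemma \ref{lem:Q} and substitution, $K^*_{0,t}(\omega,\zeta)=\bar K_t(\omega,\zeta)$ a.s. Every random point in statement (1) is a.s. of the form $\zeta(\theta_s\xi)$ with such a $\zeta$. So statement (1) follows from Section \ref{sub:space} and one more substitution. Theorem \ref{thm:main} is proved. \qed

\section{Proof of the Theorem \ref{thm:example}}\label{sec:example}

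\subsection{The flow}

Let $M=\{0,1,2,\dots\}\cup\{\infty\}$ be the one-point compactification of the nonnegative integers. Let $A_n,B_n$, $n\ge1$, be independent Poisson point processes of unit rate on $\mathbb R$. Put $B_0=B_\infty=\varnothing$ and $C_n=A_1\cup\dots\cup A_n$. Almost surely the sets $A_n,B_n$ are pairwise disjoint and $\bigcup_nC_n$ is dense. Define
$$
\ell(s,t)=\inf\{n\ge1:A_n\cap(s,t]\ne\varnothing\},
$$
$$
\varphi_{s,t}(x)=\begin{cases}0,&\text{if }r\in B_{x\wedge\ell(s,r)}\text{ for some }r\in(s,t],\\ x\wedge\ell(s,t),&\text{otherwise}.\end{cases}
$$
Thus a point of $A_n$ moves all states above $n$ to $n$, and a point of $B_n$ moves $n$ to the trap $0$.

Since $\ell(r,t)=\ell(r,s)\wedge\ell(s,t)$, we have $\varphi_{s,t}\circ\varphi_{r,s}=\varphi_{r,t}$. The increments are independent and stationary. As $M$ is countable, the identity is a measurable presentation.

Given all $A_n$, a particle outside $0$ is trapped at rate $1$. So, outside an event of probability at most $(n+1)t$, either $\varphi_{0,t}(x)=x$, or both $x$ and $\varphi_{0,t}(x)$ exceed $n$. This gives condition (4) of Definition \ref{def:flow}.

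Particles started from $n$ and $\infty$ coincide from the first point of $C_n$ on, unless one of them was trapped earlier. Hence
$$
\sP'\{\varphi_{0,t}(n)\ne\varphi_{0,t}(\infty)\}\le e^{-nt}+\frac2{n+1}.
$$
This gives condition (5). So $K_{s,t}(x)=\delta_{\varphi_{s,t}(x)}$ is a stochastic flow of kernels.

\subsection{Exceptional times}

\begin{lem}\label{lem:baire}
Almost surely there is a dense set of times $s$ such that $r\in B_{\ell(s,r)}$ for some $r>s$ arbitrarily close to $s$.
\end{lem}

\begin{proof}
Let $O_n$ be the set of $r$ for which the last point of $C_n$ strictly before $r$ belongs to $A_n$. As $n\to\infty$, these last points increase to $r$ without reaching it. So every $r$ belongs to infinitely many $O_n$, and $\sum_n\operatorname{Leb}(O_n\cap T)=\infty$ for every open interval $T$. Conditioning on all $A_n$, we see that a.s. every interval with rational endpoints meets $B_n\cap O_n$ for infinitely many $n$.

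Let $r\in B_n\cap O_n$, and let $a'<a$ be the last two points of $C_n$ before $r$. Then $\ell(s,r)=n$ for all $s\in(a',a)$. The gaps of $C_n$ tend to $0$ uniformly on bounded intervals. Hence, for every $j$, the set of $s$ such that $r\in B_{\ell(s,r)}$ for some $r\in(s,s+1/j)$ contains a dense open set. Baire's theorem completes the proof.
\end{proof}

Let $K'$ be as in Theorem \ref{thm:example}, and take $x=\infty$. Almost surely $K'_{q,t}(y)=\delta_{\varphi_{q,t}(y)}$ for all rational $q\le t$ and all $y\in M$. Let $s$ be a time from Lemma \ref{lem:baire}, and suppose that $K'_{s,t}(\infty)\to\delta_\infty$ as $t\downarrow s$.

Fix a rational $t>s$. Choose $r\in(s,t)$ with $r\in B_n$, where $n=\ell(s,r)$. For rational $q>s$ close to $s$ we have $\ell(q,r)=n$, so $\varphi_{q,t}(y)=0$ for all $y\ge n$. By \eqref{eq:flow},
$$
K'_{s,t}(\infty,\{0\})\ge K'_{s,q}(\infty,\{y:y\ge n\})\to1,\qquad q\downarrow s.
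$$
Thus $K'_{s,t}(\infty)=\delta_0$ for all rational $t>s$. This contradicts the assumed convergence and proves Theorem \ref{thm:example}. \qed

\end{document}
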